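\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem{qui}[thmi]{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\dist}{\mathsf{dist}}
\DeclareMathOperator{\osc}{\mathsf{osc}}

\begin{document}

\title{Fire Retaining, Group Splittings and $\ell^p$-Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the retaining version of Hartnell's firefighter problem, the goal is to save a set of vertices that grows as fast as the whole graph. We prove that a one-ended finitely presented group on which this can be done with a bounded number of firefighters per turn splits over a two-ended subgroup or is virtually a surface group. This answers a question of Mart\'inez-Pedroza and Prytu{\l}a. We then determine the critical exponent of the game for every non-elementary hyperbolic group $G$. If $G$ is not virtually a surface group and does not split over a virtually cyclic subgroup, then $O(n^d)$ firefighters at time $n$ suffice when $d>p(G)-1$ and do not suffice when $d<p(G)-1$, where $p(G)$ is the critical exponent of the first $\ell^p$-cohomology of $G$. In particular, the critical exponents of the game are dense in $[0,\infty)$.
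\end{abstract}

\maketitle

\section*{Introduction}

Hartnell's firefighter problem~\cite{Ha95} is a one-player game on a graph; precise definitions are given in Section~\ref{sec:prelim}. A finite set of vertices is on fire at time zero. At time $n\geq1$ the player protects at most $f_n$ vertices that are not burning, and then every unprotected neighbor of a burning vertex catches fire. Neither state is ever reversed. The graph has the \emph{$\{f_n\}$-containment property} if the player can always keep the fire finite. Dyer, Mart\'inez-Pedroza and Thorne~\cite{DMT17} showed that containment with a budget $O(n^d)$ is invariant under quasi-isometry, and asked what it says about a finitely generated group. As they expected, it detects growth: this was proved by Amir, Baldasso and Kozma~\cite{ABK20}, and Lehner~\cite{Le19} found the threshold for groups of exponential growth.

To see more than growth, Mart\'inez-Pedroza and Prytu{\l}a~\cite{MPP} relaxed the goal. A graph has the \emph{$\{f_n\}$-retaining property} if the player can always save a set of vertices with the same growth rate as the graph. This is again a coarse invariant. They proved that a group which splits over an undistorted two-ended subgroup has the \emph{constant retaining property}, meaning that a bounded budget suffices. They asked whether, conversely, this property forces a one-ended finitely presented group, other than a virtual surface group, to be separated by a quasi-line~\cite[Question 1.4]{MPP}. Our first result is that it does.

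\begin{thmi}[Theorem~\ref{thm:split}]\label{thmi:split}
Let $G$ be a one-ended finitely presented group that is not virtually a surface group. If $G$ has the constant retaining property, then its Cayley graph is separated by a quasi-line, and $G$ splits over a two-ended subgroup.
\end{thmi}

The last assertion follows from the previous one by a theorem of Papasoglu~\cite{Pa05}. Together with Stallings' theorem and the results of~\cite{MPP}, Theorem~\ref{thmi:split} gives an algebraic characterization that applies, for example, to hyperbolic and CAT(0) groups.

\begin{cori}
Let $G$ be an infinite finitely presented group whose cyclic subgroups are undistorted. Then $G$ has the constant retaining property if and only if it is virtually a surface group or splits over a virtually cyclic subgroup.
\end{cori}

For larger budgets, Amir, Baldasso, Gerasimova and Kozma~\cite{ABGK23} determined the threshold for groups of polynomial growth, and proved lower bounds for direct products and wreath products. They obtained groups of exponential growth whose threshold is $n^d$, for any integer $d\geq 1$. We show that there is a way to retain a fire that has nothing to do with splittings or growth. Write $\ell^pH^1(G)$ for the first $\ell^p$-cohomology of $G$, and let
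\[ p(G)=\inf\{p\geq 1 \colon \ell^pH^1(G)\neq 0\}. \]

\begin{thmi}[Theorem~\ref{thm:upper}]\label{thmi:upper}
A finitely generated non-amenable group $G$ has the $O(n^d)$-retaining property for every $d>p(G)-1$.
\end{thmi}

For instance, there are finitely generated torsion groups with positive first $\ell^2$-Betti number~\cite{LO11}. They do not split at all, yet they have the $O(n^d)$-retaining property for every $d>1$. Also, $p(G)$ is finite for every non-elementary hyperbolic group~\cite{BP03}. Our second main result is that for hyperbolic groups the exponent in Theorem~\ref{thmi:upper} is optimal, apart from the known exceptions.

\begin{thmi}[Theorems~\ref{thm:MPP}, \ref{thm:upper} and~\ref{thm:lower}]\label{thmi:hyp}
Let $G$ be a non-elementary hyperbolic group.
\begin{enumerate}
\item If $G$ is virtually a surface group or splits over a virtually cyclic subgroup, then $G$ has the constant retaining property.
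\item Otherwise, $G$ has the $O(n^d)$-retaining property if $d>p(G)-1$, and does not have it if $0\leq d<p(G)-1$.
\end{enumerate}
\end{thmi}

The transition in (2) is abrupt. Above the threshold the player saves a set of exponential growth. Below it, if the initial fire is large, only a set of polynomial growth can be saved.

Call the infimum of the $d\geq0$ for which $G$ has the $O(n^d)$-retaining property the \emph{retaining exponent} of $G$. When the boundary of $G$ is a Loewner space, $p(G)$ is its conformal dimension~\cite[Theorem 0.3]{BP03}. The values computed in~\cite{Pan89, BP99} give the following.

\begin{cori}
The retaining exponent of a uniform lattice is $m-2$ in real hyperbolic space of dimension $m\geq3$, and $2m-1$ in complex hyperbolic space of complex dimension $m\geq 2$. In the Bourdon building of thickness $q\geq3$ whose chambers are right-angled $m$-gons, $m\geq5$, it is
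\[ \frac{\log(q-1)}{\operatorname{arccosh}\left(\frac{m-2}{2}\right)}. \]
In particular, retaining exponents of hyperbolic groups are dense in $[0,\infty)$.
\end{cori}

We do not settle the critical case.

\begin{qui}
Which hyperbolic groups have the $O(n^{p(G)-1})$-retaining property?
\end{qui}

\subsection*{Connection with coarse separation.}
The wall built by the player separates the Cayley graph, so our results are related to work on coarse separation. Besides~\cite{Pa05}, the closest is that of Bensaid, Genevois and Tessera~\cite{BGT26}, who show that the groups in Theorem~\ref{thmi:hyp}(2) cannot be coarsely separated by sets of subexponential growth. Such statements do not give lower bounds for the game. The size of the wall is constrained by the time at which the fire reaches it, not by distance, and the player can delay the fire. Indeed, by Theorem~\ref{thmi:upper} a polynomial budget suffices on all of those groups. Most of our work goes into controlling delays.

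The proof of Theorem~\ref{thmi:split} studies the action of $G$ on the second compactly supported cohomology, in the tradition of Farrell~\cite{Fa74} and Bowditch~\cite{Bo04}. A related isoperimetric inequality for cochains on hyperbolic groups appears in~\cite{LKM26}. The proof of Theorem~\ref{thmi:hyp} uses the description of $\ell^p$-cohomology by functions on the boundary~\cite{Pan89, BP03, BK15}, together with Mackay's annular connectivity~\cite{Ma10}. Other borrowed ideas are credited where they are used.

\subsection*{Outline.}
Section~\ref{sec:prelim} fixes the definitions. Theorem~\ref{thmi:upper} is proved in Section~\ref{sec:upper} and Theorem~\ref{thmi:split} in Section~\ref{sec:split}. Section~\ref{sec:boundary} bounds the oscillation of monotone functions on the boundary of a hyperbolic group, and Section~\ref{sec:lower} deduces the lower bound in Theorem~\ref{thmi:hyp}. The last two sections do not depend on Section~\ref{sec:split}.

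\section{Retaining properties on groups, preliminaries}\label{sec:prelim}

We identify a finitely generated group $G$ with the vertex set of a Cayley graph $\Gamma$, on which it acts on the left. We write $\dist$ for the combinatorial metric, $|x|=\dist(1,x)$, and $B_G(n)=\{x\colon |x|\leq n\}$. For $A\subset G$, the set of edges with exactly one endpoint in $A$ is $\delta A$. Finite groups count as virtually cyclic, and $\Z^2$ counts as a surface group. The letter $C$ denotes a positive constant that may change from line to line.

\begin{definition}
Let $X_0\subset G$ be finite. An \emph{$\{f_n\}$-strategy} for the \emph{initial fire} $X_0$ is a sequence of sets $W_n\subset G\setminus X_{n-1}$, $n\geq1$, with $|W_n|\leq f_n$. Here $X_n$ consists of $X_{n-1}$ and its neighbors outside $W_1\cup\dots\cup W_n$. The \emph{saved set} is $U=G\setminus\bigcup_n X_n$. The strategy is \emph{retaining} if there is $C$ such that
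\[ |B_G(n)|\leq C\,|U\cap B_G(Cn+C)|+C\quad\text{for all } n. \]
For real $d\geq0$, the group has the \emph{$O(n^d)$-retaining property} if there is $f$ such that every initial fire admits a retaining $\{fn^d\}$-strategy. The case $d=0$ is the \emph{constant retaining property}.
\end{definition}

\begin{theorem}\cite[Theorems 1.1, 1.2 and 1.6]{MPP}\label{thm:MPP}
The $O(n^d)$-retaining property is invariant under quasi-isometry; in particular, it does not depend on the generating set. A finitely generated group that splits over a finite subgroup, or over an undistorted two-ended subgroup, has the constant retaining property.
\end{theorem}

Surface groups split over undistorted cyclic subgroups, and cyclic subgroups of hyperbolic groups are undistorted. So Theorem~\ref{thm:MPP} contains Theorem~\ref{thmi:hyp}(1).

Suppose that $G$ is one-ended and not virtually $\Z^2$. By Gromov's theorem, in the form given in~\cite{DW84}, and by the isoperimetric inequality of~\cite{CSC93},
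\begin{equation}\label{eq:iso}
n^3\leq C|B_G(n)| \quad\text{and}\quad |A|\leq C|\delta A|^{3/2}\quad\text{for all finite } A\subset G.
\end{equation}
The next lemma is a case of the argument of~\cite{ABK20}.

\begin{lemma}\label{lem:spread}
Fix $f$ and $d\geq0$, and let $|X_0|$ be sufficiently large.
\begin{enumerate}
\item If \eqref{eq:iso} holds, then $|X_n|\geq n^2$ for all $n$, under every $\{f\}$-strategy.
\item If $G$ is non-amenable, then $|X_n|$ grows exponentially under every $\{fn^d\}$-strategy.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $|X_{n+1}|\geq |X_n|+|\delta X_n|/C-(f_1+\dots+f_{n+1})$. In case (1), induction gives $|X_n|\geq (n+m)^2$, provided that $m$ is large and $|X_0|\geq m^2$. In case (2), there is $\epsilon>0$ with $|X_{n+1}|\geq(1+2\epsilon)|X_n|-f(n+1)^{d+1}$, and induction gives $|X_n|\geq(1+\epsilon)^n|X_0|$.
\end{proof}

\section{\texorpdfstring{$\ell^p$}{lp}-cohomology and retaining properties}\label{sec:upper}

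For $u\colon G\to\R$, let $\nabla u(x)$ be the maximum of $|u(x)-u(y)|$ over the neighbors $y$ of $x$. Then $\ell^pH^1(G)$ is the quotient of $\{u\colon \nabla u\in\ell^p(G)\}$ by $\ell^p(G)+\R$. If $G$ is non-amenable, the linear isoperimetric inequality gives
\begin{equation}\label{eq:sob}
\|v\|_p\leq C\|\nabla v\|_p\quad\text{for every finitely supported } v .
\end{equation}

\begin{theorem}\label{thm:upper}
Let $G$ be finitely generated and non-amenable. If $\ell^pH^1(G)\neq0$ and $d>p-1$, then $G$ has the $O(n^d)$-retaining property.
\end{theorem}

The strategy is to protect vertices in decreasing order of the gradient of a cocycle. The fire can then change the value of the cocycle only by a small amount.

\begin{proof}
Let $u$ represent a non-zero class. It has no limit at infinity. Indeed, if $u\to a\in\R$, then applying~\eqref{eq:sob} to $(|u-a|-\epsilon)_+$ and letting $\epsilon\to0$ gives $u-a\in\ell^p$. If $|u|\to\infty$, then~\eqref{eq:sob} fails for $(k-|u|)_+$ when $k$ is large. After truncating and rescaling, we may thus assume that $0\leq u\leq1$ and that $\{u=0\}$ and $\{u=1\}$ are infinite.

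List the vertices with $\nabla u>0$ in non-increasing order of $\nabla u$. The $j$-th one has $\nabla u\leq \|\nabla u\|_p\, j^{-1/p}$. At time $n$, take the next $\lceil n^d\rceil$ vertices of the list and protect those that are not burning. A vertex that catches fire at time $n$ has not been reached in the list, so it satisfies
\[ \nabla u\leq Cn^{-(d+1)/p}. \]
This bound is summable, and $C$ is unchanged if $u$ is translated by an element of $G$. Choose $n_0$ so that its sum over $n>n_0$ is less than $1/4$.

Let $X_0$ be an initial fire. Since $\nabla u\to0$ at infinity and $\{u=0\}$ is infinite, we can translate $u$ so that $u\leq1/4$ on the $n_0$-neighborhood of $X_0$. Play the strategy above. A vertex that catches fire at time $n\geq1$ has a neighbor that caught fire at time $n-1$. Hence $u<1/2$ on every burning vertex.

It remains to see that $U$ grows exponentially. Let $v=(u-\frac12)_+$ and $m_n=\sum_{|x|\leq n}v(x)^p$. Then $m_n\leq|U\cap B_G(n)|$ and $m_n\to\infty$. Applying~\eqref{eq:sob} to the restriction of $v$ to $B_G(n)$ gives $m_n\leq C+C(m_n-m_{n-1})$. So $m_n$ grows exponentially.
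\end{proof}

\begin{remark}
The same strategy applies to containment. If a graph of bounded degree carries a function $u\to+\infty$ with $\nabla u\in\ell^p$, then the fire stays in a sublevel set of $u$. So the graph has the $O(n^d)$-containment property for every $d>p-1$.
\end{remark}

\section{Constant retaining and splittings}\label{sec:split}

Following~\cite{Pa05}, a \emph{quasi-line} in $\Gamma$ is a bounded neighborhood of a simple bi-infinite path $\Lambda$ that is uniformly embedded: points far apart along $\Lambda$ are uniformly far apart in $\Gamma$. It \emph{separates} if its complement has at least two components that lie in no bounded neighborhood of $\Lambda$. Papasoglu's theorem says that a one-ended finitely presented group that is not virtually a surface group splits over a two-ended subgroup if and only if its Cayley graph is separated by a quasi-line. So Theorem~\ref{thmi:split} follows from the next statement.

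\begin{theorem}\label{thm:split}
Let $G$ be one-ended, finitely presented and not virtually $\Z^2$. If $G$ has the constant retaining property, then its Cayley graph is separated by a quasi-line.
\end{theorem}

The idea is that at most times the wall has only a few loose ends. If these can usually be capped off, the wall nearly bounds a finite set, and little is saved. Otherwise they carry a cohomology class with a large stabilizer, from which we build a quasi-line.

\subsection{Stabilizers of cohomology classes}

Choose the generating set so that filling in all triangles of $\Gamma$ gives a simply connected simplicial complex. We use cochains with coefficients in $\Z/2$, viewed as sets of vertices, edges or triangles, with coboundary $\delta$. The distance between two cells is the Hausdorff distance between their vertex sets. We use two facts.
\begin{itemize}
\item[(Y1)] Every $1$-cocycle is $\delta E$ for some $E\subset G$. If the cocycle is finite, there is a unique finite such $E$, because $G$ is one-ended.
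\item[(Y2)] If $\Omega\subset G$ and its complement both span connected subgraphs, then any two edges of $\delta\Omega$ are joined by a chain of edges of $\delta\Omega$ in which consecutive edges lie in a common triangle. Indeed, each chain class is a cocycle, so by (Y1) it is all of $\delta\Omega$.
\end{itemize}

The \emph{class} $[c]$ of a finite set $c$ of triangles is its image modulo coboundaries of finite sets of edges. We call $c$ \emph{trivial} if $[c]=0$. In this subsection $c$ is non-trivial and $H\leq G$ is the stabilizer of $[c]$.

\begin{lemma}\label{lem:line}
If $H$ is not locally finite, then $\Gamma$ is separated by a quasi-line.
\end{lemma}
\begin{proof}
Let $(h_i)_{i\in\Z}$, with $h_0=1$, be a geodesic in a Cayley graph of an infinite finitely generated subgroup of $H$. Then $\dist(h_i,h_j)$ is bounded if and only if $|i-j|$ is. Joining consecutive $h_i$ by geodesics of $\Gamma$ gives a subgraph quasi-isometric to $\Z$. A bi-infinite geodesic $\Lambda$ of this subgraph is uniformly embedded in $\Gamma$, and is at finite Hausdorff distance from $\{h_i\}$.

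Choose finite sets of edges $b_i$, each within a uniform distance of $h_i$, with $\delta b_i=h_ic+h_{i+1}c$. Let $N$ be a bounded neighborhood of $\Lambda$ containing all of them. Put $\beta=\sum_i b_i$ and $\beta^+=\sum_{i\geq0}b_i$. Then $\delta\beta^+=c$, and $\beta=\delta E$ for some $E$ by (Y1). Each component of $\Gamma\setminus N$ lies in $E$ or in its complement. By symmetry, it suffices to find one in $E$ that lies in no bounded neighborhood of $\Lambda$. Suppose there is none.

Assign to each vertex a nearest $h_i$, and call the vertex \emph{positive} if $i\geq0$ and \emph{negative} otherwise. In any bounded neighborhood of $\Lambda$, only finitely many edges have endpoints of opposite signs. Call a component of $\Gamma\setminus N$ \emph{mixed} if it is adjacent to vertices of $N$ of both signs. By (Y2), a mixed component is adjacent to an edge of $N$ with endpoints of opposite signs. So there are finitely many mixed components, and those in $E$ lie in a common bounded neighborhood of $\Lambda$.

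Let $E^+$ consist of the positive vertices of $E$ that lie in $N$ or in a mixed component, together with the components in $E$ that are adjacent only to positive vertices of $N$. Only finitely many edges join $E^+$ to $E\setminus E^+$. The remaining edges of $\delta E^+$ are the edges of $\beta$ whose endpoint in $E$ is positive. Hence $\beta^++\delta E^+$ is finite. Its coboundary is $c$, a contradiction.
\end{proof}

To rule out locally finite stabilizers, define $\ell(1)=0$ and
\[ \ell(h)=1+\min\{|b|\colon \delta b=c+hc\}\qquad (h\in H,\ h\neq1). \]
Then $\ell(h^{-1})=\ell(h)$ and $\ell(gh)\leq\ell(g)+\ell(h)$. For a finite subgroup $F\leq H$, let $D(F)=\max_F\ell$. The next proof is a majority vote, in the spirit of~\cite{BLR93}.

\begin{lemma}\label{lem:vote}
Every finite subgroup $F\leq H$ satisfies $|F|\leq 60\,(D(F)+|c|)$.
\end{lemma}
\begin{proof}
Let $D=D(F)$ and $\epsilon=6(D+|c|)/|F|$. For $g\in F$, choose $b(g)$ with $\delta b(g)=c+gc$ and $|b(g)|\leq D$. Put $b_{g,h}=g\,b(g^{-1}h)$, so that $\delta b_{g,h}=gc+hc$. By (Y1) there are unique finite sets $a_{g,h,k}\subset G$ with
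\[ \delta a_{g,h,k}=b_{g,h}+b_{h,k}+b_{g,k}. \]

Let $g,h,k$ be independent and uniform in $F$. Since $G$ acts freely on vertices, a given edge lies in $b_{g,h}$ with probability at most $2D/|F|\leq\epsilon$, and a given triangle lies in $hc$ with probability at most $3|c|/|F|\leq\epsilon$. A given vertex $x$ lies in $a_{g,h,k}$ with probability at most $\epsilon$ as well. To see this, take a ray from $x$ whose $i$-th vertex is at distance $i$ from $Fx$. Its edges lie in distinct $F$-orbits, so it meets $b_{g,h}$ with probability at most $2D/|F|$. If $x\in a_{g,h,k}$, the ray must meet one of $b_{g,h},b_{h,k},b_{g,k}$.

For each vertex $x$, choose $l(x)\in F$ so that $x\in a_{h,k,l(x)}$ with probability at most $\epsilon$ over $h,k$. Define finite sets
\[ \alpha_h=\{x\colon x\in a_{1,h,l(x)}\},\qquad \gamma_h=b_{1,h}+\delta\alpha_h . \]
Uniqueness in (Y1) gives $a_{1,h,k}+a_{1,h,l}+a_{1,k,l}=a_{h,k,l}$. So each vertex lies in $a_{1,h,k}+\alpha_h+\alpha_k$ with probability at most $\epsilon$. Since
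\[ \gamma_h+\gamma_k=b_{h,k}+\delta(a_{1,h,k}+\alpha_h+\alpha_k), \]
each edge lies in $\gamma_h+\gamma_k$ with probability at most $3\epsilon$. Choosing the best $k$ for each edge, we obtain a finite set $\gamma\subset\bigcup_k\gamma_k$ such that each edge lies in $\gamma+\gamma_h$ with probability at most $3\epsilon$.

Suppose that $10\epsilon<1$. For each triangle $\sigma$ there is then an $h$ such that $\sigma\notin hc$ and $\gamma_h$ agrees with $\gamma$ on the three edges of $\sigma$. As $\delta\gamma_h=c+hc$, this shows that $\delta\gamma=c$, a contradiction. Hence $10\epsilon\geq1$.
\end{proof}

Let $\cB(r)=\{h\in H\colon\ell(h)\leq r\}$, and let $H_r$ be the subgroup that it generates.

\begin{lemma}\label{lem:locfin}
Suppose that $|\cB(r)|\geq\eta r$ for some $\eta>0$ and all large $r$, and that $|H_r|/r\to\infty$. Then $H$ is not locally finite.
\end{lemma}
\begin{proof}
Suppose that it is. By Lemma~\ref{lem:vote}, there is $C_0$ with $|F|\leq C_0D(F)$ for all non-trivial finite $F\leq H$.

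Let $S\subset\cB(r)$ be finite and symmetric, and let $F=\langle S\rangle$ be non-trivial. The function $\ell$ changes by at most $r$ under right multiplication by an element of $S$. So for $0\leq j\leq D(F)/4r$ there is $x_j\in F$ with $4jr\leq\ell(x_j)\leq(4j+1)r$. The sets $x_jS$ are disjoint, so $|F|\geq |S|D(F)/4r$, and therefore $|S|\leq4C_0r$. It follows that for large $r$ the set $\cB(r)$ is finite and
\[ |\cB(r)|\leq4C_0r,\qquad |H_r|\geq\eta D(H_r)/4. \]

Fix an integer $K>32C_0/\eta$. Let $r$ be so large that $D=D(H_r)\geq|H_r|/C_0\geq Kr$, and put $s=\lfloor D/K\rfloor\geq r$. The sets $H_r\cB(s)^j$, for $0\leq j\leq K$, form an increasing sequence of unions of cosets of $H_r$. They lie in $\cB(2D)$, which has at most $8C_0D<K|H_r|$ elements. So two consecutive ones coincide, and then they equal $H_s$. Thus $|H_s|\leq8C_0D\leq16C_0Ks$ for arbitrarily large $s$, contrary to hypothesis.
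\end{proof}

\subsection{Proof of Theorem~\ref{thm:split}}

Assume that no quasi-line separates $\Gamma$. Fix $f$, an initial fire $X_0=B_G(n_0)$ large enough for Lemma~\ref{lem:spread}(1), and an $\{f\}$-strategy. We show that the strategy is not retaining.

\subsubsection{The wall}
Let $\beta_t$ be the set of edges from $X_t$ to $U$, and let $c_t=\delta\beta_t$. A vertex of $U$ adjacent to $X_t$ is protected by time $t+1$, so $|\beta_t|\leq Ct$ for $t\geq1$. Every other neighbor of $X_t$ lies in $X_{t+1}$. Hence a triangle of $c_t$ has one vertex in each of $X_t$, $X_{t+1}\setminus X_t$ and $U$. The sets $c_t$ are therefore pairwise disjoint. Each triangle of $c_t$ has an edge in $\beta_{t+1}\setminus\beta_t$, so $\sum_{t\leq T}|c_t|\leq CT$.

\subsubsection{Clean times}
Choose $k$ so that, for every $T$, at least three quarters of the times $1\leq t\leq T$ have $|c_t|\leq k$. For an integer $m$, consider the proportion of $t\leq T$ such that $|c_t|\leq k$ and two triangles of $c_t$ are at distance exactly $m$. Along some sequence $T_j\to\infty$ this proportion converges for every $m$, and the limits have sum at most $k^2$. Choose $R$ so that their sum over $m>R$ is less than $1/8$.

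Call $t\leq T_j$ \emph{clean} if $|c_t|\leq k$ and no two triangles of $c_t$ have distance in $(R,R_j]$. If $R_j\to\infty$ slowly enough, then at least $T_j/2$ times are clean for all large $j$. At a clean time, $c_t$ is partitioned into \emph{clusters} of diameter at most $R$, at mutual distance greater than $R_j$. There are finitely many $G$-orbits of sets of triangles of diameter at most $R$.

\subsubsection{Following a cluster}\label{sss:follow}
Let $s<t$ be clean times, let $b=\beta_t\setminus\beta_s$ and $w=|b|$, and let $c'$ be a non-trivial cluster of $c_s$. We claim that if $j$ is large in terms of $w$, then $c'+c''=\delta b'$ for some cluster $c''$ of $c_t$ and some $b'\subset b$.

Fix $\sigma\in c'$. There is an integer $m$ with $R\leq m\leq R+(R+2)w$ such that no edge of $b$ has distance in $[m,m+R+1]$ from $\sigma$. Let $b'$ consist of the edges of $b$ at distance less than $m$ from $\sigma$. Then $\delta b'$ consists of the triangles of $\delta b=c_s\sqcup c_t$ within distance $m$ of $\sigma$, and no triangle of $\delta b$ has distance in $(m,m+R]$. If $R_j\geq2m$, it follows that $\delta b'=c'+c''$, where $c''$ is empty or a single cluster of $c_t$. It is not empty, because $c'$ is non-trivial.

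\subsubsection{Non-trivial clusters are rare}
We claim that only $o(T_j)$ clean times have a non-trivial cluster. Otherwise, after passing to a subsequence, there are a non-trivial $c$ and $\eta>0$ such that at least $\eta T_j$ clean times have a cluster with class in the orbit $G[c]$. List these times as $t_1<t_2<\cdots$, and put $w_i=|\beta_{t_{i+1}}\setminus\beta_{t_i}|$. Then $\sum_i w_i\leq CT_j$.

Let $H$ be the stabilizer of $[c]$. There is a finite set $\mathcal C$ of representatives of $[c]$ such that every representative of diameter at most $R$ lies in $H\mathcal C$. Consider a run of $N$ consecutive terms $w_i$, all bounded independently of $j$. By~\ref{sss:follow}, for large $j$ it yields $N+1$ distinct clusters, which after a translation all represent $[c]$. Writing them as $H$-translates of members of $\mathcal C$, we obtain elements $h_i\in H$ that take at least $N/|\mathcal C|$ distinct values and satisfy
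\[ \ell(h_i^{-1}h_{i+1})\leq w_i+C. \]

For each $N$ and all large $j$, averaging gives a run of $N$ terms with sum at most $CN$. So $|\cB(CN)|\geq N/|\mathcal C|$, which is the first hypothesis of Lemma~\ref{lem:locfin}.

For the second, pass to a subsequence along which
\[ \pi(r)=\lim_{j}\#\{i\colon w_i>r\}/T_j \]
exists for every integer $r\geq0$. The function $\pi$ is non-increasing and $\sum_r\pi(r)\leq C$, so $r\pi(r)\to0$. Hence, given an integer $K$, for every large $r$ and all large $j$ there is a run of $Kr$ terms that are at most $r$. This gives $|H_{r+C}|\geq Kr/|\mathcal C|$, so $|H_r|/r\to\infty$.

By Lemmas~\ref{lem:locfin} and~\ref{lem:line}, a quasi-line separates $\Gamma$. This contradiction proves the claim.

\subsubsection{Counting saved vertices}
Call a clean time \emph{capped} if all its clusters are trivial. For large $j$, at least $T/3$ of the times up to $T=T_j$ are capped. Since clusters fall into finitely many orbits, at a capped time $c_t=\delta\gamma_t$, where $\gamma_t$ has bounded size and lies within bounded distance of $c_t$. As the $c_t$ are disjoint, each edge lies in boundedly many $\gamma_t$. By (Y1) and~\eqref{eq:iso},
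\[ \beta_t+\gamma_t=\delta A_t \quad\text{with}\quad |A_t|\leq CT^{3/2}. \]
Let $\phi_t$ be the set of edges from $X_t$ to $X_{t+1}\setminus X_t$. The sets $\phi_t$ are disjoint, and $\delta(X_t+A_t)=\phi_t+\gamma_t$. So each edge lies in boundedly many of the sets $\delta(X_t+A_t)$.

Let $n=\lfloor\epsilon T\rfloor$, and take $x\in X_n$ and $y\in U\cap B_G(n)$. If $t\geq n$ is capped and $A_t$ contains neither $x$ nor $y$, then $X_t+A_t$ contains $x$ but not $y$. A fixed geodesic from $x$ to $y$, of length at most $2n+n_0$, then meets $\delta(X_t+A_t)$. This happens for at most $Cn$ values of $t$. So if the constant $\epsilon>0$ is small, at least $T/6$ of the sets $A_t$ contain $x$ or $y$.

Consequently, either every $x\in X_n$, or every $y\in U\cap B_G(n)$, lies in at least $T/12$ of the $A_t$. Since $\sum_t|A_t|\leq CT^{5/2}$, we get
\[ \min\{|X_n|,\,|U\cap B_G(n)|\}\leq Cn^{3/2}. \]
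But $|X_n|\geq n^2$. So $|U\cap B_G(n)|\leq Cn^{3/2}$ for infinitely many $n$, and by~\eqref{eq:iso} the strategy is not retaining. \hfill\qedsymbol

\section{Monotone functions on the boundary of a hyperbolic group}\label{sec:boundary}

From now on, $G$ is a non-elementary hyperbolic group that is not virtually a surface group and does not split over a virtually cyclic subgroup. The goal of this section is Proposition~\ref{prop:osc}. If it failed, rescaling would give a non-constant function of locally finite energy on the complement of a boundary point. From two translates of that function we build a global cocycle.

\subsection{The boundary}

Let $Z$ be the boundary of $G$, with a visual metric $\varrho(y,z)\asymp e^{-a(y|z)}$ of diameter $1$; see~\cite[Chapter III.H]{BH99}. Balls $B=B(z,r)$ in $Z$ are open and come with a center and a radius, and $\lambda B=B(z,\lambda r)$. The space $Z$ is doubling~\cite{Co93}. It is connected and has no local cut points~\cite[Theorem 6.2]{Bo98}. Hence it is annularly linearly connected~\cite[Definition 3.2 and proof of Corollary 1.2]{Ma10}. So there are $L\geq2$ and $Q\geq1$ with the following properties.
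\begin{itemize}
\item[(Z1)] For $0<s\leq1$, a subset of a ball of radius $r$ is covered by at most $Ls^{-Q}$ balls of radius $sr$ centered in that subset.
\item[(Z2)] Any two points of a ball $B$ lie in a connected subset of $LB$.
\item[(Z3)] Any two points at distance exactly $r$ from $z$ lie in a connected subset of $B(z,Lr)\setminus B(z,r/L)$.
\end{itemize}

For $x\in G$, let $r_x=e^{-a|x|}$, and let $\xi_x\in Z$ be the endpoint of a geodesic ray from $1$ that passes uniformly close to $x$. Say that $x$ \emph{represents} the pair $(z,r)\in Z\times(0,1]$ if $r/C_1\leq r_x\leq C_1r$ and $\varrho(z,\xi_x)\leq C_1r$. We fix $C_1\geq1$ so large that every pair is represented. We also use two standard estimates.
\begin{itemize}
\item[(Z4)] The distance $\dist(x,y)$ is bounded if and only if $r_x/r_y$, $r_y/r_x$ and $\varrho(\xi_x,\xi_y)/r_x$ are bounded, quantitatively. So for fixed $\kappa$, a point of $Z$ lies in $B(\xi_x,\kappa r_x)$ for boundedly many $x$ of any given length.
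\item[(Z5)] If $g$ represents $(z,r)$, then with uniform constants
\[ \varrho(g^{-1}y,g^{-1}y')\asymp\frac{r\,\varrho(y,y')}{(r+\varrho(y,z))(r+\varrho(y',z))}. \]
\end{itemize}
The second follows from $(y|y')_g=(y|y')+|g|-(y|g)-(y'|g)+O(1)$. In particular, each element of $G$ is bi-Lipschitz on $Z$.

Write $\osc(h,E)=\sup_Eh-\inf_Eh$. If a connected set is covered by finitely many open sets, the oscillation on it is at most the sum of the oscillations on them. This does not require $h$ to be continuous. By (Z1) and (Z2),
\begin{equation}\label{eq:chain}
\osc(h,B(z,r))\leq Cs^{-Q}\sup_{y\in B(z,Lr)}\osc(h,B(y,sr))\qquad(0<s\leq1).
\end{equation}

\subsection{Controlled functions}

The following definition combines Lebesgue's notion of monotonicity with the Rad\'o--Reichelderfer condition; see~\cite{Mal99}.

\begin{definition}
A function $h$ on an open set $\Omega\subsetneq Z$ is \emph{monotone} if $\inf_{\partial V}h\leq h\leq\sup_{\partial V}h$ on $V$, for every open $V$ with $\overline V\subset\Omega$. It is \emph{$p$-controlled} if it is continuous and monotone, and each point of $\Omega$ has a neighborhood $V$, a finite Borel measure $\nu$ on $Z$ and a number $\lambda\geq1$ such that
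\[ \osc(h,B)^p\leq\nu(\lambda B)\quad\text{for all balls } B\subset V. \]
\end{definition}

Both notions are preserved by the action of $G$. For a ball $B$, let $A(B)=2LB\setminus\frac1{2L}B$.

\begin{lemma}\label{lem:annulus}
Let $B=B(z,r)$, and let $h$ be monotone on $2LB$. Suppose that $\osc(h,B')^p\leq\nu(\lambda B')+\epsilon$ for all balls $B'\subset2LB$ of radius at most $r$. Then there is a ball $B^*$ with $2B^*\subset A(B)$ and
\[ \osc(h,B)^p\leq C(\nu(B^*)+\epsilon), \]
where $C$ depends only on $Z$, $p$ and $\lambda$.
\end{lemma}
\begin{proof}
By monotonicity, $\osc(h,B)\leq\osc(h,\partial B)$. Cover $LB\setminus\frac1LB$ by boundedly many balls $B'$ of radius $r/(4L\lambda)$ centered in it. By (Z3), $\osc(h,\partial B)\leq\sum\osc(h,B')$. Take $B^*=\lambda B'$ for the largest term.
\end{proof}

The next lemma is a weak-type estimate of the kind found in~\cite{BS18}. It fails in the presence of local cut points.

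\begin{lemma}\label{lem:sum}
Let $h$ be $p$-controlled on $\Omega$, let $E\subset\Omega$ be compact, and let $q>p$ and $\kappa\geq1$. Write $B_x=B(\xi_x,\kappa r_x)$. Then
\[ \sum_{x\colon B_x\subset E}\osc(h,B_x)^q<\infty . \]
\end{lemma}
\begin{proof}
By compactness, it suffices to consider those $x$ with $32L^3B_x\subset V$, for a single $V$ as in the definition. Let $s>0$, and let $F$ be a finite set of such $x$ with $\osc(h,B_x)>s$. We show that $|F|\leq Cs^{-p}$. Since $h$ is bounded on $E$, this proves the lemma.

For each $x\in F$, apply Lemma~\ref{lem:annulus} to $B_x$ and to $16L^2B_x$. This gives two balls of measure at least $s^p/C$, whose doubles lie in $A(B_x)$ and $A(16L^2B_x)$ respectively. From all these balls choose a disjoint subfamily greedily, in increasing order of radius, and let $S$ be its set of centers. Then $|S|\leq Cs^{-p}$, and $S$ meets the double of each of the balls. So for every $x\in F$, the ball $B(\xi_x,Cr_x)$ contains two points of $S$ at distance at least $r_x$.

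Order $S$ as $y_1,y_2,\dots$, taking each point as far as possible from its predecessors. Let $d_i$ be that distance, with $d_1=\infty$. The $d_i$ are non-increasing, and the points with $d_i>r_x/3$ are $(r_x/3)$-dense in $S$. So two of these points lie in $B(\xi_x,Cr_x)$, and the later one satisfies $r_x/3<d_i\leq Cr_x$. Assign $x$ to that point. By (Z4), each point receives boundedly many $x$. Hence $|F|\leq C|S|$.
\end{proof}

\subsection{Rescaling}

In this subsection $1\leq p<q$ are fixed. Put $\alpha=pqQ/(q-p)$, and for a finite measure $\nu$ on $Z$ let
\[ \nu^*(B)=\sup_{t\geq1}t^{-\alpha}\nu(tB). \]

\begin{lemma}\label{lem:blowup}
Let $B_n=B(z_n,r_n)$ with $r_n\to0$, and let $g_n$ represent $(z_n,r_n)$. Let $h_n$ be monotone on $nB_n$, let $\nu_n$ be finite measures, and let $0\leq\epsilon_n\to0$. Suppose that $\osc(h_n,B_n)=1$, that $\nu_n^*(B_n)\leq1$, and that
\[ \osc(h_n,B)^p\leq4(\nu_n^*(B)+\epsilon_n) \]
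for all balls $B\subset nB_n$ of radius at most $r_n/2$. Then there is $\omega\in Z$ such that a subsequence of $h_n\circ g_n-h_n(z_n)$ converges, locally uniformly on $Z\setminus\{\omega\}$, to a non-constant $q$-controlled function.
\end{lemma}
\begin{proof}
Fix $R\geq1$ and let $n$ be large. Consider a ball $B=B(z,r)$ with $z\in RB_n$ and $r\leq r_n$. For $y\in LB$ and $0<s\leq1/2$ we have
\[ \nu_n^*(B(y,sr))\leq\nu_n(2LB)+C_Rs^\alpha. \]
Indeed, $B(y,tsr)$ lies in $2LB$ if $ts\leq1$, and in $ts(R+L+1)B_n$ if $ts>1$. Put $m=\nu_n(2LB)+\epsilon_n\leq C_R$. By~\eqref{eq:chain},
\[ \osc(h_n,B)^p\leq C_Rs^{-pQ}(m+s^\alpha). \]
Take $s=\min\{1/2,m^{1/\alpha}\}$, or let $s\to0$ if $m=0$. Since $1-pQ/\alpha=p/q$, we obtain
\begin{equation}\label{eq:RR}
\osc(h_n,B)^q\leq C_R\,(\nu_n(2LB)+\epsilon_n).
\end{equation}

For $z\in RB_n$, the annuli $A(B(z,(2L)^{-2i}r_n))$, $1\leq i\leq k$, are disjoint. So one of them has measure at most $C_R/k$. By~\eqref{eq:RR} and Lemma~\ref{lem:annulus},
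\begin{equation}\label{eq:equi}
\osc\bigl(h_n,B(z,(2L)^{-2k}r_n)\bigr)^q\leq C_R(1/k+\epsilon_n).
\end{equation}
Also $\osc(h_n,RB_n)\leq C_R$, by~\eqref{eq:chain} and~\eqref{eq:RR}.

Choose $y_n$ with $\varrho(y_n,z_n)\geq1/2$, and pass to a subsequence with $g_n^{-1}y_n\to\omega$. By (Z5), the sets $g_n^{-1}B_n$ eventually lie in a fixed compact subset of $Z\setminus\{\omega\}$. Also by (Z5), each compact $E\subset Z\setminus\{\omega\}$ has $g_nE\subset RB_n$ for some $R$ and all large $n$. Moreover, $g_n$ is $C_Rr_n$-Lipschitz on $E$, and $g_n^{-1}$ is $(C/r_n)$-Lipschitz on $Z$.

So the functions $h_n\circ g_n-h_n(z_n)$ are uniformly bounded on $E$, and asymptotically equicontinuous there by~\eqref{eq:equi}. By the Arzel\`a--Ascoli argument, a subsequence converges locally uniformly to a continuous function $h$. The limit is monotone, and it is non-constant because $\osc(h_n,B_n)=1$.

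Finally, the measures $(g_n^{-1})_*\nu_n$ have bounded mass on $E$, so a subsequence of their restrictions converges weakly to some $\nu$. By~\eqref{eq:RR} and the Lipschitz bounds, there is $\lambda$ such that $\osc(h,B)^q\leq C_R\nu(\lambda B)$ for all small balls $B$ near a given interior point of $E$.
\end{proof}

The balls $B_n$ will come from the following \emph{selection}, a version of the usual point-picking argument. Let $h$ be bounded on $B_0=B(z_0,r_0)$, let $w$ be a positive function of balls, and let $n\geq1$. Put $\theta(z)=r_0-\varrho(z,z_0)$. Call $B=B(z,r)$ \emph{admissible} if $0<r\leq\theta(z)/2n$, and set
\[ \Psi(B)=\frac{\theta(z)}{r_0}\cdot\frac{\osc(h,B)^p}{w(B)} . \]
Suppose that the supremum of $\Psi$ over admissible balls is positive and finite. Choose an admissible $B_n=B(z_n,r_n)$ attaining at least half of it. Then $nB_n\subset B_0$, and $\theta\geq\theta(z_n)/2$ on $nB_n$. So every ball $B\subset nB_n$ of radius at most $r_n/2$ is admissible, and satisfies
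\begin{equation}\label{eq:select}
\frac{\osc(h,B)^p}{\osc(h,B_n)^p}\leq4\,\frac{w(B)}{w(B_n)} .
\end{equation}

\subsection{From local to global}

\begin{proposition}\label{prop:global}
If there is a non-constant $p$-controlled function $h$ on $Z\setminus\{\omega\}$ for some $\omega\in Z$, then $p(G)\leq p$.
\end{proposition}
\begin{proof}
Fix $q>p$. The set $Z\setminus\{\omega\}$ is connected, so $h$ takes uncountably many values. It takes only countably many at points where it is locally constant. The stabilizer $G_\omega$ is virtually cyclic, so it has at most two limit points. We can therefore choose $z_0\neq\omega$, not a limit point of $G_\omega$, at which $h$ is not locally constant.

Let $V,\nu,\lambda$ be as in the definition for the point $z_0$. Let $B_0$ be a ball about $z_0$ whose closure lies in $V$ and contains no limit point of $G_\omega$. Apply the selection with $w=\nu^*$, for each $n$. The supremum of $\Psi$ is positive by the choice of $z_0$, and is at most $\lambda^\alpha$. By~\eqref{eq:select}, Lemma~\ref{lem:blowup} applies with
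\[ h_n=h/\osc(h,B_n),\qquad \nu_n=\nu/\nu^*(B_n),\qquad \epsilon_n=0. \]
The limit function takes three distinct values, say at $y_1,y_2,y_3$. So for all large $n$ in the subsequence, $h\circ g_n$ is defined at $y_1,y_2,y_3$ and takes three distinct values there.

The function $h\circ g_n$ is $p$-controlled on the complement of $\omega_n=g_n^{-1}\omega$. The points $\omega_n$ are not eventually equal. Otherwise the $g_n$ would eventually lie in one coset $G_\omega g_m$, and would accumulate at a limit point of $G_\omega$, whereas they accumulate only in $\overline{B_0}$.

Choose large $m,n$ with $\omega_m\neq\omega_n$, and put $u_1=h\circ g_m$ and $u_2=h\circ g_n$. At most one $y_i$ has $u_1(y_i)=u_1(\omega_n)$, and at most one has $u_2(y_i)=u_2(\omega_m)$. Let $y$ be one of the $y_i$ satisfying neither equality. Choose Lipschitz functions $\varphi_1,\varphi_2\colon\R\to[0,1]$ with $\varphi_i(u_i(y))=1$, such that $\varphi_1$ vanishes near $u_1(\omega_n)$ and $\varphi_2$ vanishes near $u_2(\omega_m)$. The product
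\[ \psi=\varphi_1(u_1)\,\varphi_2(u_2) \]
vanishes near both $\omega_m$ and $\omega_n$. So it extends to a continuous function on $Z$, with $\psi(y)=1$.

Define $u\colon G\to\R$ by $u(x)=\psi(\xi_x)$. By (Z4), $\nabla u(x)\leq\osc(\psi,B(\xi_x,\kappa r_x))$ for some $\kappa$. Lemma~\ref{lem:sum}, applied to $u_1$ and $u_2$ on a compact neighborhood of the support of $\psi$, gives $\nabla u\in\ell^q$. The function $u$ tends to $1$ along a ray to $y$, and to $0$ along a ray to $\omega_m$. So $u\notin\ell^q+\R$, and $\ell^qH^1(G)\neq0$.
\end{proof}

\begin{proposition}\label{prop:osc}
Let $1\leq p<p(G)$ and $\lambda\geq1$. There is $K$ with the following property. Let $P\subset Z$ be finite, and let $h$ be bounded and monotone on a ball $B_0$ of radius at most $1/4$. Suppose that $\osc(h,B)\leq1$ for every ball $B\subset B_0$ with $\lambda B\cap P=\emptyset$. Then
\[ \osc\bigl(h,\tfrac1{4L}B_0\bigr)\leq K(1+|P|)^{1/p}. \]
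\end{proposition}
\begin{proof}
Fix $q$ with $p<q<p(G)$, and suppose that no $K$ works. For each large $n$, take a counterexample $(h,P,B_0)$ to a very large value of $K$. Let $\nu$ be the counting measure on $P$, and apply the selection with $w=1+\nu^*\leq1+|P|$. By~\eqref{eq:chain}, if $K$ is large enough in terms of $n$, then some admissible ball centered in $\frac14B_0$ has $\Psi\geq2n$. Writing $w_n=w(B_n)$, we obtain
\begin{equation}\label{eq:large}
\osc(h,B_n)^p\geq nw_n .
\end{equation}

We claim that $w_n\to\infty$. Otherwise, along a subsequence, $|P\cap2LB_n|<k$ for a fixed $k$. For each $z\in LB_n$, one of the annuli $A(B(z,(2L)^{-2i}r_n))$, $1\leq i\leq k$, misses $P$. Apply Lemma~\ref{lem:annulus} with $\epsilon=1$ and the measure $\osc(h,B_0)^p\,\nu$. It gives $\osc(h,B(z,(2L)^{-2k}r_n))\leq C$. By~\eqref{eq:chain}, $\osc(h,B_n)$ is then bounded independently of $n$, contradicting~\eqref{eq:large}.

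By~\eqref{eq:select}, Lemma~\ref{lem:blowup} applies with $h_n=h/\osc(h,B_n)$, $\nu_n=\nu/w_n$ and $\epsilon_n=1/w_n$. It produces a non-constant $q$-controlled function on the complement of a point. Proposition~\ref{prop:global} then gives $p(G)\leq q$, a contradiction.
\end{proof}

\section{The retaining exponent of a hyperbolic group}\label{sec:lower}

We keep the assumptions and notation of Section~\ref{sec:boundary}.

\begin{theorem}\label{thm:lower}
Let $0\leq d<p(G)-1$ and $f>0$. If $X_0$ is a sufficiently large ball, then under every $\{fn^d\}$-strategy $|U\cap B_G(n)|$ is bounded by a polynomial in $n$. In particular, $G$ does not have the $O(n^d)$-retaining property.
\end{theorem}

The plan is to transfer the arrival time of the fire to a function on $Z$, make that function monotone, and apply Proposition~\ref{prop:osc}. This shows that $N$ protected vertices delay the fire by roughly $N^{1/p}$ at most, which is less than the time needed to place them. We begin with a version of Lebesgue's straightening of a function.

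\begin{lemma}\label{lem:straight}
Let $E,E'\subset Z$ be non-empty and connected, and let $t_1<t_2$ be integers. Let $h_0\colon Z\to\Z$ satisfy $h_0\leq t_1$ on $E$ and $h_0\geq t_2$ on $E'$. Then there is $h\colon Z\to[t_1,t_2]$ such that
\begin{enumerate}
\item $h=t_1$ on $E$ and $h=t_2$ on $E'$;
\item $\osc(h,J)\leq\osc(h_0,J)$ for every connected set $J$;
\item $h$ is monotone on every open set that contains neither $E$ nor $E'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each integer $s$ with $t_1<s\leq t_2$, let $F_s$ be the component of $\{h_0\geq s\}$ containing $E'$. Let $O_s$ be the component of $Z\setminus F_s$ containing $E$. The sets $O_s$ increase with $s$. The set $Z\setminus O_s$ is connected, since in a connected space the complement of a component of the complement of a connected set is connected~\cite[\S46.III]{Ku68}. Define
\[ h(z)=t_1+\#\{s\colon z\notin O_s\}. \]
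Then $\{h<s\}=O_s$, and (1) holds.

If a connected set $J$ meets both $O_s$ and its complement, then $J$ meets $F_s$ but is not contained in it. So $J$ meets both $\{h_0\geq s\}$ and $\{h_0<s\}$. This gives (2).

For each $z$, the sets $\{h\leq h(z)\}$ and $\{h\geq h(z)\}$ are connected, and contain $E$ and $E'$ respectively. So both meet $\partial V$ whenever $V$ is an open neighborhood of $z$ containing neither $E$ nor $E'$. This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $X_0=B_G(n_0)$ be large enough for Lemma~\ref{lem:spread}(2), and fix a strategy. Choose $p$ with $d+1<p<p(G)$, and an integer $k$ with $k(1-\frac{d+1}p)>1$. Let $n\geq n_0$ be large, and put
\[ t=n^k,\qquad W=W_1\cup\dots\cup W_t,\qquad P=\{\xi_x\colon x\in W\cup\{1\}\}. \]
Then $|P|\leq Ct^{d+1}$. Let $\tau(x)$ be the minimum of $t$ and the time at which $x$ catches fire, so that $\tau=t$ on $U$. If $x,y\notin W$ are adjacent, then $|\tau(x)-\tau(y)|\leq1$.

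By (Z4), there are constants $R\geq1$ and $\kappa\geq2$ with the following property. Suppose that $x$ and $x'$ represent $(z,r)$ and $(z',r')$, where $r/2\leq r'\leq2r$ and $\varrho(z,z')\leq r$. Then $\dist(x,x')\leq R$, and every vertex $y$ on a geodesic from $x$ to $x'$ has $\xi_y\in B(z,\kappa r)$. If this ball misses $P$, the geodesic misses $W$. In this situation, therefore,
\begin{equation}\label{eq:step}
\kappa r\leq\varrho(z,P)\quad\Longrightarrow\quad|\tau(x)-\tau(x')|\leq R .
\end{equation}

For $z\notin P$, let $h_0(z)$ be the value of $\tau$ at a chosen vertex representing $(z,\varrho(z,P)/\kappa)$. Let $h_0=0$ on $P$. By~\eqref{eq:step},
\begin{equation}\label{eq:whitney}
\osc(h_0,B)\leq2R\quad\text{whenever } 2\kappa B\cap P=\emptyset .
\end{equation}

Call a vertex $x$ \emph{clear} if $\varrho(\xi_x,P)\geq2\kappa r_x$. By (Z4), at most $Cn|P|$ vertices of $B_G(2n)$ are not clear. Suppose that $x\in B_G(2n)$ is clear and $z\in B(\xi_x,r_x)$. Then $x$ represents $(z,r_x)$, and $r_x\leq\varrho(z,P)/\kappa$. Applying~\eqref{eq:step} while repeatedly doubling the radius gives
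\begin{equation}\label{eq:clear}
|h_0(z)-\tau(x)|\leq Cn .
\end{equation}

Since $|X_n|$ grows exponentially and $X_n\subset B_G(2n)$, there is a clear vertex $x\in X_n$. We show that there is no clear vertex $y\in U\cap B_G(n)$. This gives $|U\cap B_G(n)|\leq Cn^{1+k(d+1)}$, as required.

Suppose that there is such a $y$. Put $\eta=e^{-2an}/2L$. As $Z$ is connected, (Z2) gives connected sets $E\subset B(\xi_x,r_x)$ and $E'\subset B(\xi_y,r_y)$, containing $\xi_x$ and $\xi_y$ respectively, of diameter at least $\eta$. By~\eqref{eq:clear}, we have $h_0\leq Cn$ on $E$ and $h_0\geq t-Cn$ on $E'$. Lemma~\ref{lem:straight} provides a function $h$ with
\[ \osc(h,Z)\geq t-Cn. \]
By~\eqref{eq:whitney}, (Z2) and Lemma~\ref{lem:straight}(2), $\osc(h,B)\leq2R$ whenever $2\kappa LB\cap P=\emptyset$.

For $z\in Z$, let
\[ s(z)=\tfrac14\max\{\eta,\ \varrho(z,\{\xi_x,\xi_y\})\}. \]
The ball $B(z,s(z))$ either has diameter less than $\eta$, or misses both $\xi_x$ and $\xi_y$. So it contains neither $E$ nor $E'$, and $h$ is monotone on it. Proposition~\ref{prop:osc}, applied to $h/2R$ with $\lambda=2\kappa L$, gives
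\[ \osc\bigl(h,B(z,s(z)/4L)\bigr)\leq Ct^{(d+1)/p}. \]
By (Z1), the points $z$ with $s(z)$ in a given dyadic interval are covered by boundedly many of these balls. So $Z$ is covered by at most $C\log(1/\eta)\leq Cn$ of them. Since $Z$ is connected,
\[ t-Cn\leq Cn\,t^{(d+1)/p}. \]
By the choice of $k$, this is false for large $n$.
\end{proof}

\begin{remark}
The cocycles built in Proposition~\ref{prop:global} extend continuously to $Z$. So Theorem~\ref{thm:lower} remains true with $p(G)$ replaced by the critical exponent of the continuous $\ell^p$-cohomology studied in~\cite{BK15}, which is a priori larger. Comparing with Theorem~\ref{thm:upper} shows that the two exponents coincide for the groups of this section.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABGK23}
G.~Amir, R.~Baldasso, M.~Gerasimova, and G.~Kozma.
\newblock Fire retainment on Cayley graphs.
\newblock {\em Discrete Math.}, 346(1):113176, 2023.

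\bibitem{ABK20}
G.~Amir, R.~Baldasso, and G.~Kozma.
\newblock The firefighter problem on polynomial and intermediate growth groups.
\newblock {\em Discrete Math.}, 343(11):112077, 2020.

\bibitem{BGT26}
O.~Bensaid, A.~Genevois, and R.~Tessera.
\newblock Coarse separation and splittings in hyperbolic groups.
\newblock arXiv:2603.17852, 2026.

\bibitem{BLR93}
M.~Blum, M.~Luby, and R.~Rubinfeld.
\newblock Self-testing/correcting with applications to numerical problems.
\newblock {\em J. Comput. System Sci.}, 47:549--595, 1993.

\bibitem{BS18}
M.~Bonk and E.~Saksman.
\newblock Sobolev spaces and hyperbolic fillings.
\newblock {\em J. Reine Angew. Math.}, 737:161--187, 2018.

\bibitem{BK15}
M.~Bourdon and B.~Kleiner.
\newblock Some applications of $\ell_p$-cohomology to boundaries of Gromov hyperbolic spaces.
\newblock {\em Groups Geom. Dyn.}, 9:435--478, 2015.

\bibitem{BP99}
M.~Bourdon and H.~Pajot.
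\newblock Poincar\'e inequalities and quasiconformal structure on the boundary of some hyperbolic buildings.
\newblock {\em Proc. Amer. Math. Soc.}, 127:2315--2324, 1999.

\bibitem{BP03}
M.~Bourdon and H.~Pajot.
\newblock Cohomologie $\ell_p$ et espaces de Besov.
\newblock {\em J. Reine Angew. Math.}, 558:85--108, 2003.

\bibitem{Bo98}
B.~H. Bowditch.
\newblock Cut points and canonical splittings of hyperbolic groups.
\newblock {\em Acta Math.}, 180:145--186, 1998.

\bibitem{Bo04}
B.~H. Bowditch.
\newblock Planar groups and the Seifert conjecture.
\newblock {\em J. Reine Angew. Math.}, 576:11--62, 2004.

\bibitem{BH99}
M.~R. Bridson and A.~Haefliger.
\newblock {\em Metric spaces of non-positive curvature}.
\newblock Springer-Verlag, Berlin, 1999.

\bibitem{Co93}
M.~Coornaert.
\newblock Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov.
\newblock {\em Pacific J. Math.}, 159:241--270, 1993.

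\bibitem{CSC93}
T.~Coulhon and L.~Saloff-Coste.
\newblock Isop\'erim\'etrie pour les groupes et les vari\'et\'es.
\newblock {\em Rev. Mat. Iberoamericana}, 9:293--314, 1993.

\bibitem{DW84}
L.~van den Dries and A.~J. Wilkie.
\newblock Gromov's theorem on groups of polynomial growth and elementary logic.
\newblock {\em J. Algebra}, 89:349--374, 1984.

\bibitem{DMT17}
D.~Dyer, E.~Mart\'inez-Pedroza, and B.~Thorne.
\newblock The coarse geometry of Hartnell's firefighter problem on infinite graphs.
\newblock {\em Discrete Math.}, 340(5):935--950, 2017.

\bibitem{Fa74}
F.~T. Farrell.
\newblock The second cohomology group of $G$ with $\Z_2G$ coefficients.
\newblock {\em Topology}, 13:313--326, 1974.

\bibitem{Ha95}
B.~L. Hartnell.
\newblock Firefighter! An application of domination.
\newblock Presentation at the 25th Manitoba Conference on Combinatorial Mathematics and Computing, 1995.

\bibitem{Ku68}
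K.~Kuratowski.
\newblock {\em Topology, Vol. II}.
\newblock Academic Press, New York, 1968.

\bibitem{LKM26}
N.~Lazarovich, Suraj Krishna M~S, and Mahan Mj.
\newblock Average distortion of commensurators of hyperbolic groups.
\newblock arXiv:2606.27085, 2026.

\bibitem{Le19}
F.~Lehner.
\newblock Firefighting on trees and Cayley graphs.
\newblock {\em Australas. J. Combin.}, 75:66--72, 2019.

\bibitem{LO11}
W.~L\"uck and D.~Osin.
\newblock Approximating the first $L^2$-Betti number of residually finite groups.
\newblock {\em J. Topol. Anal.}, 3:153--160, 2011.

\bibitem{Ma10}
J.~M. Mackay.
\newblock Spaces and groups with conformal dimension greater than one.
\newblock {\em Duke Math. J.}, 153:211--227, 2010.

\bibitem{Mal99}
J.~Mal\'y.
\newblock Absolutely continuous functions of several variables.
\newblock {\em J. Math. Anal. Appl.}, 231:492--508, 1999.

\bibitem{MPP}
E.~Mart\'inez-Pedroza and T.~Prytu{\l}a.
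\newblock Coarse geometry of the fire retaining property and group splittings.
\newblock {\em Geom. Dedicata}, 217, 2023. arXiv:1904.04658.

\bibitem{Pan89}
P.~Pansu.
\newblock Cohomologie $L^p$ des vari\'et\'es \`a courbure n\'egative, cas du degr\'e 1.
\newblock {\em Rend. Sem. Mat. Univ. Politec. Torino}, special issue, 95--120, 1989.

\bibitem{Pa05}
P.~Papasoglu.
\newblock Quasi-isometry invariance of group splittings.
\newblock {\em Ann. of Math. (2)}, 161:759--830, 2005.

\end{thebibliography}
\end{document}
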